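\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Spp}{\mathscr{S}^m_{++}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Par}{\mathfrak{P}}
\newcommand{\Co}{\mathfrak{C}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\uU}{\underline{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
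\DeclareMathOperator{\chol}{chol}

\begin{document}

\title{A Volume Preserving Parameterization of\\ Causal Invertible VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roy, McElroy and Linton parameterized the causal invertible $m$-variate
VARMA$(p,q)$ models through block Toeplitz matrices. They left open whether a
flat prior on these models gives a proper posterior. The difficulty is that for
$m\geq2$ the admissible coefficients fill a region of infinite volume.

We strengthen their theorem to one that controls volume. The whole parameter
space is the image, under a diffeomorphism with constant Jacobian, of the
product of a bounded cube and the cone of positive definite matrices, the second
coordinate being the stationary variance of the process. This follows from an
explicit real analytic parameterization whose Jacobian we compute in closed form
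and prove to be integrable.

The same estimate settles the question about flat priors. For $m\geq2$ and all
orders, the posterior is proper for almost every sample of length $n$ if and
only if $n\geq2m+1$. We also find the exact threshold when the innovation
variance $\Sigma$ is known or has any prior of conjugate form. It is $n\geq m$
for an inverse Wishart prior, and $n\geq(m+1)\{p+(m-1)q\}+m$ for the diffuse
prior $(\det\Sigma)^{-(m+1)/2}$. The last number is also the exact sample size
from which the Gaussian likelihood is almost surely bounded.\\

\noindent{\bf keywords}: Block Toeplitz matrix; Schur stability;
reparameterization; posterior propriety; log canonical threshold
\end{abstract}

\section{Introduction}

This article constructs a parameterization of causal invertible vector
autoregressive moving average (VARMA) models that preserves Lebesgue measure. A
bijection with a simple space allows one to search the constrained models and to
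put priors on them. It does not say how much room the models occupy, and so it
cannot decide whether an integral over them converges. We supply this
information in every dimension and for all orders, and use it to determine when
flat priors may be used.

For a single series the matter is classical. Partial autocorrelations map the
stationary region onto a cube \cite{bns,monahan}. The region has a finite and
known volume \cite{piccolo}, and the uniform law on it corresponds to
independent beta variables \cite{jones}. For several series, bijections based on
partial autocorrelation matrices go back to \cite{mvk,ansley_kohn}. Roy, McElroy
and Linton \cite{rml} gave a parameterization by positive definite and
orthogonal matrices, derived from the Schur complements of a block Toeplitz
matrix. Later work has treated reduced rank and cointegration \cite{rm},
exchangeable priors \cite{heaps} and large scale estimation \cite{paulin}. For
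sparse autoregressions, \cite{hjww} gives a parameter-expanded map together with
its Jacobian. As far as we know, the finiteness of volume that underlies the
univariate theory has had no counterpart for VARMA models. It is pointed out in
\cite[Section 2.2]{rml} that propriety of the posterior under a flat prior is
unclear, and we know of no later answer.

The coefficient region has infinite volume as soon as there are two series. Our
main result, Theorem~\ref{thm:main}, shows that finiteness is restored when the
stationary variance is held fixed in place of the innovation variance.
Theorem~\ref{thm:post} then gives necessary and sufficient sample sizes for
posterior propriety, and Theorem~\ref{thm:ml} does the same for boundedness of
the likelihood. The behavior of the VARMA likelihood at the boundary, under a
non-degeneracy condition on the data, was studied by Deistler and P\"otscher
\cite{dp}; our contribution to that problem is the exact threshold.

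The principal estimate borrows a method from algebraic geometry. Integrability
of negative powers of a polynomial can be read from its initial term
\cite{dk,dem}, and a square-free initial term is the best case; compare
\cite{knutson}. The relevance of such exponents to Bayesian integrals is known
from \cite{watanabe}. The work here lies in finding a polynomial that encodes
invertibility and the sample path simultaneously, and in showing that it has a
square-free initial term. All proofs are in the Appendix.

\section{Causal Invertible VARMA Process}

\subsection{Background}

We largely keep the notation of \cite{rml}. The $m$-variate process $\{X_t\}$
solves $\Phi(B)X_t=\Theta(B)Z_t$, where $B$ is the back-shift operator, the
$Z_t$ are independent $N(0,\Sigma)$, and
\[
\Phi(z)=1_m-\Phi_1z-\cdots-\Phi_pz^p,\qquad
\Theta(z)=1_m+\Theta_1z+\cdots+\Theta_qz^q .
\]
Unless stated otherwise, $m\geq2$ and $p+q\geq1$. The roots of a matrix
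polynomial are those of its determinant. Write $\St^m_k$ for the set of real
monic polynomials $A(z)=z^k-A_1z^{k-1}-\cdots-A_k$ that are Schur-stable, that
is, have all $mk$ roots in the open unit disc. We identify $A(z)$ with
$A=[A_1,\ldots,A_k]$. The model is causal and invertible when
$\tilde\Phi(z)=z^p\Phi(z^{-1})$ and $\tilde\Theta(z)=z^q\Theta(z^{-1})$ are
Schur-stable. With $\Spp$ the cone of positive definite matrices, the parameter
space is
\[
\Par=\Co\times\Spp,\qquad \Co=\St^m_p\times\St^m_q .
\]
The stationary variance is $\Gamma(0)=\E X_tX_t'$. Inequalities between
symmetric matrices refer to the Loewner order, and $d\Phi$, $d\Theta$, $d\Sigma$
denote Lebesgue measure on the free entries.

\subsection{Flat priors and the need for a volume formula}

A sample is an $m\times n$ matrix $x=(x_1,\ldots,x_n)$, which we also regard as
a stacked vector with covariance matrix $\Gamma_{n-1}$. The exact likelihood is
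\[
\mcL(x\mid\Phi,\Theta,\Sigma)=(2\pi)^{-mn/2}(\det\Gamma_{n-1})^{-1/2}
e^{-\mcQ(x)/2},\qquad \mcQ(x)=x'\Gamma_{n-1}^{-1}x .
\]
We consider the priors on $\Par$ that are flat in the coefficients and of
conjugate form in $\Sigma$:
\begin{equation}\label{prior}
(\det\Sigma)^a\exp\{-\tfrac12\tr(\Lambda\Sigma^{-1})\}\,d\Phi\,d\Theta\,d\Sigma,
\qquad a\in\R,\quad \Lambda=0\ \text{ or }\ \Lambda\in\Spp .
\end{equation}
With $\Lambda=0$, the value $a=0$ gives the flat prior and $a=-(m+1)/2$ gives
the usual diffuse prior. With $\Lambda>0$ and $a<-m$, the prior on $\Sigma$ is
inverse Wishart. The posterior is proper when $\mcL$ is integrable against
\eqref{prior}. Since $\Co$ is unbounded and the likelihood is constant along
unbounded ridges where the two polynomials cancel, it is not evident that this
holds for any $n$.

\section{First order vector autoregression}

The VAR(1) model shows both the difficulty and the remedy. Consider the matrices
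\begin{equation}\label{chart}
A=T_v\begin{pmatrix}\lambda&w'\\0&J\end{pmatrix}T_v^{-1},\qquad
T_v=\begin{pmatrix}1&0\\v&1_{m-1}\end{pmatrix},
\end{equation}
where $|v|<1$, $\frac12<\lambda<\frac34$, $\|J\|<\frac14$ and $w\in\R^{m-1}$ is
arbitrary. All of them are stable. The map $(v,\lambda,J,w)\mapsto A$ is
injective, because $(1,v')'$ is the eigenvector of the dominant eigenvalue, and
its Jacobian is $|\det(\lambda-J)|\geq4^{1-m}$. As $w$ is free, $\St^m_1$ has
infinite volume.

Now use $\Gamma=\Gamma(0)$ as a coordinate. The Stein transformation
$\Gamma\mapsto\Sigma=\Gamma-\Phi_1\Gamma\Phi_1'$ has determinant
$\prod_{i\leq j}(1-\lambda_i\lambda_j)$, where the $\lambda_i$ are the
eigenvalues of $\Phi_1$. The matrix $P=\Gamma^{-1/2}\Phi_1\Gamma^{1/2}$ has the
same eigenvalues and ranges over $\|P\|<1$. Conjugation preserves volume, so
\[
d\Phi_1\,d\Sigma=\prod_{i\leq j}(1-\lambda_i\lambda_j)\,dP\;d\Gamma .
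\]
The first factor is a bounded density on a bounded set. Thus the flat prior is a
finite measure times $d\Gamma$. This simple argument fails in the presence of a
moving average part. Already for a VMA(1) the corresponding factor is
$\prod_{i\leq j}(1+\lambda_i\lambda_j)^{-1}$, which is unbounded. We show next
that the conclusion nevertheless holds in general.

\section{Parameterization of Causal Invertible VARMA$(p,q)$}

\subsection{Jacobian of the block Toeplitz parameterization}

Let $\uU_j$ be the symmetric block Toeplitz matrix with first block row
$(U(0),\ldots,U(j))$. Put $\xi_j'=(U(1),\ldots,U(j))$ and
$\kappa_j'=(U(j)',\ldots,U(1)')$, and define the Schur complements
\[
C_j=U(0)-\xi_j'\uU_{j-1}^{-1}\xi_j,\qquad
D_j=U(0)-\kappa_j'\uU_{j-1}^{-1}\kappa_j,\qquad C_0=D_0=U(0).
\]
Fix $M\in\Spp$. Given arbitrary $m\times m$ matrices $G=(G_1,\ldots,G_k)$, set
$V_j=G_jG_j'$ and
\begin{equation}\label{recursion}
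U(0)=M+\sum_{j=1}^kV_j,\qquad
U(j)=\xi_{j-1}'\uU_{j-2}^{-1}\kappa_{j-1}+G_jD_{j-1}^{1/2},\qquad
A=\xi_k'\uU_{k-1}^{-1},
\end{equation}
where the first term of $U(1)$ is zero. This is the algorithm of \cite{rml},
with the positive definite and orthogonal pre-parameters merged into
$G_j=V_j^{1/2}Q_j$ as in \cite{rm}, so that singular $V_j$ are included. In the
following statement the bijection is essentially theirs; what we need is the
Jacobian.

\begin{proposition}\label{prop:jac}
The map $G\mapsto A$ is a real analytic diffeomorphism of $\R^{km^2}$ onto
$\St^m_k$. If $\lambda_1,\ldots,\lambda_{mk}$ are the roots of $A(z)$, the
absolute value of its Jacobian is
\[
\mathcal J_k(G)=\prod_{1\leq i\leq j\leq mk}(1-\lambda_i\lambda_j)\;
\prod_{j=1}^k\det(M+V_j+\cdots+V_k)^{-m/2}.
\]
\end{proposition}

\subsection{Volume preserving parameterization}

Let $\nu=(p+q)m^2$. Take $G=(G^{AR},G^{MA})\in\R^\nu$ and $\Gamma\in\Spp$ as
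pre-parameters, and proceed as follows.
\begin{enumerate}
\item Apply \eqref{recursion} with $M=1_m$ to $G^{AR}$ and to $G^{MA}$,
obtaining $\tilde\Phi^\circ\in\St^m_p$ and $\tilde\Theta^\circ\in\St^m_q$.
\item Compute the stationary variance $\Gamma^\circ$ of the model
$(\Phi^\circ,\Theta^\circ,1_m)$. Put $L=\chol(\Gamma)\chol(\Gamma^\circ)^{-1}$,
where $\chol$ is the lower triangular Cholesky factor.
\item Set $\Phi_j=L\Phi_j^\circ L^{-1}$, $\Theta_j=L\Theta_j^\circ L^{-1}$ and
$\Sigma=LL'$.
\end{enumerate}
Let $\Gamma^\circ_{[i]}$ be the leading $i\times i$ block of $\Gamma^\circ$, and
let $\mathcal J_0=1$.

\begin{thm}\label{thm:main}
\textup{(a)} The map $(G,\Gamma)\mapsto(\Phi,\Theta,\Sigma)$ is a real analytic
diffeomorphism of $\R^\nu\times\Spp$ onto $\Par$, and $\Gamma(0)=\Gamma$. For
every real $a$,
\[
(\det\Sigma)^a\,d\Phi\,d\Theta\,d\Sigma=w_a(G)\,dG\;(\det\Gamma)^a\,d\Gamma,
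\qquad
w_a(G)=\frac{\mathcal J_p(G^{AR})\,\mathcal J_q(G^{MA})}
{(\det\Gamma^\circ)^{a}\prod_{i=1}^m\det\Gamma^\circ_{[i]}} .
\]
\textup{(b)} The function $w_a$ is integrable over $\R^\nu$ if and only if
$a>-1$.

\noindent\textup{(c)} There is a $C^\infty$ diffeomorphism
$(u,\Gamma)\mapsto(\Phi,\Theta,\Sigma)$ of $(0,1)^\nu\times\Spp$ onto $\Par$
with $\Gamma(0)=\Gamma$ and constant Jacobian. More generally, there is a
diffeomorphism with $\Gamma(0)=\Gamma$ and
$(\det\Sigma)^a\,d\Phi\,d\Theta\,d\Sigma=\mathrm{const}\cdot
du\,(\det\Gamma)^a\,d\Gamma$ if and only if $a>-1$.
\end{thm}

Under the flat prior, therefore, the autocorrelation structure has a genuine
probability distribution, and all the impropriety resides in $\Gamma(0)$.

Part (b) is a consequence of a stronger estimate, which involves sample paths.
For an $m\times(2m-1)$ matrix $Y$, let $g(Y)$ be the product of the $m$
determinants formed from $m$ consecutive columns. For a stationary Gaussian
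process $\{X_t\}$ and an exponent $\beta$, define
\[
h_1=\E\,|g(X_1,\ldots,X_{2m-1})|^{-\beta},\qquad
h_0=\E\,|g(X_1,\ldots,X_m,W_1,\ldots,W_{m-1})|^{-\beta},
\]
where the $W_i$ are $N(0,1_m)$, independent of each other and of the process.

\begin{proposition}\label{prop:key}
Let $1-1/m<\beta<1$, and let $h_\iota(\Phi,\Theta)$ be computed under the model
$(\Phi,\Theta,1_m)$. Then
$\int_\Co h_\iota(\Phi,\Theta)\,d\Phi\,d\Theta<\infty$ for $\iota=0,1$.
\end{proposition}

\section{Likelihood based inference}

Put
\[
d=p+(m-1)q,\qquad n_*=(m+1)d+m .
\]
``Almost every'' refers to Lebesgue measure on $\R^{m\times n}$, or equivalently
to the law of the sample under any model in $\Par$.

\subsection{Bayesian prior specification}

\begin{thm}\label{thm:post}
In each of the following cases the posterior is proper for almost every sample
if the stated condition holds, and improper for almost every sample if it fails.
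\begin{center}\normalfont
\begin{tabular}{lll}
\hline
&Prior&Condition\\
\hline
(i)&\eqref{prior} with $\Lambda=0$ and $a>-1$&$n>2m+2a$\\
(ii)&\eqref{prior} with $\Lambda=0$ and $a\leq-1$&$n\geq n_*$\\
(iii)&\eqref{prior} with $\Lambda>0$ and $a\in\R$&$n\geq m$ and $n>2m+2a$\\
(iv)&flat on $\Co$, with $\Sigma$ known&$n\geq m$\\
\hline
\end{tabular}
\end{center}
In cases \textup{(i)}, \textup{(iii)} and \textup{(iv)}, failure of the
condition makes the posterior improper for every sample. In particular, the flat
prior on $\Par$ requires exactly $n\geq2m+1$, whatever the orders $p$ and $q$.
\end{thm}

For a ten-dimensional VARMA(2,2), an inverse Wishart prior on $\Sigma$ needs
$10$ observations, the flat prior needs $21$, and the diffuse prior needs $230$.
The jump between (i) and (ii) occurs at the exponent where $w_a$ ceases to be
integrable. For comparison, an unconstrained VAR$(p)$ with the conditional
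likelihood is a multivariate regression, and the standard calculation
\cite{zellner} shows that its flat prior needs $n\geq(m+1)p+2m+1$.

\subsection{Maximum likelihood}

For $n>d$ let $H(x)$ be the $m(d+1)\times(n-d)$ matrix whose columns are
$(x_t',x_{t-1}',\ldots,x_{t-d}')'$, $t=d+1,\ldots,n$. Its rank gives a criterion
that can be checked on the observed sample.

\begin{thm}\label{thm:ml}
\textup{(a)} If $H(x)$ has rank $m(d+1)$, then $\mcL(x\mid\cdot)$ is bounded on
$\Par$, and the posterior given $x$ is proper for every prior \eqref{prior} with
$n>2m+2a$.

\noindent\textup{(b)} If $n\geq n_*$, almost every sample satisfies this rank
condition. If $n<n_*$, the likelihood is unbounded on $\Par$ for almost every
sample.
\end{thm}

\section{Discussion}

We have shown that the causal invertible VARMA models with a given stationary
variance occupy a finite volume, and have determined the sample sizes at which
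the standard flat priors give proper posteriors. The density $w_a$ is explicit,
so these posteriors can be sampled in unconstrained coordinates.

Three limitations should be noted. The map from the cube in
Theorem~\ref{thm:main}(c) comes from an existence theorem, whereas the map in
part (a) is explicit. For $n<n_*$ we do not describe the exceptional null set of
samples in Theorem~\ref{thm:post}. Finally, a bounded likelihood need not attain
its supremum on the open set $\Par$, and Theorem~\ref{thm:ml} makes no such
claim.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}

The symbol $\lesssim$ hides constants that do not depend on the variables of
integration. A square matrix is called stable if its eigenvalues lie in the open
unit disc. Three standard facts are used throughout.

\emph{Standardization.} Conjugating all coefficients by $\Sigma^{1/2}$ preserves
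$\Co$ and $d\Phi\,d\Theta$. In an integral over $\Par$ we may therefore write
the sample as $x=\Sigma^{1/2}X$, where $X$ comes from the model
$(\Phi,\Theta,1_m)$.

\emph{The gamma integral.} For $P>0$,
\begin{equation}\label{gamma}
\int_{\Spp}(\det\Sigma)^ae^{-\tr(\Sigma P)}\,d\Sigma
=\gamma_a(\det P)^{-a-(m+1)/2},
\end{equation}
with $\gamma_a<\infty$ for $a>-1$. For $a\leq-1$, $(\det\Sigma)^a$ fails to be
integrable near every positive semi-definite matrix of rank $m-1$.

\emph{Comparison.} If two spectral densities satisfy
$c^{-2}\hat f\leq f\leq c^2\hat f$, so do the covariance matrices of their
samples. Hence their likelihoods satisfy
\begin{equation}\label{compare}
\mcL(x)\leq c^{mn}\hat\mcL(x/c).
\end{equation}
The same holds after appending the $W_i$, and $g$ is homogeneous, so
$h_\iota\lesssim\hat h_\iota$.

\begin{proof}[Proof of Proposition~\ref{prop:jac}]
Let $\tilde A$ be the companion matrix of $A$, and let
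$S(Y)=Y-\tilde AY\tilde A'$ act on symmetric matrices of size $mk$. Its
determinant is $\Delta=\prod_{i\leq j}(1-\lambda_i\lambda_j)$, which is positive
for Schur-stable $A$. If $\uU_k>0$, then $A=\xi_k'\uU_{k-1}^{-1}$ is
Schur-stable \cite[Theorem 4.1]{rml}, and $S(\uU_{k-1})=\diag(C_k,0)$. Since $S$
is invertible, $\uU_k$ is the covariance matrix of the VAR with coefficients $A$
and innovation variance $C_k$. So $\uU_k\mapsto(A,C_k)$ is a real analytic
diffeomorphism from the positive definite block Toeplitz matrices onto
$\St^m_k\times\Spp$.

If $\uU_{j-1}>0$ and $G_j$ is related to $U(j)$ by \eqref{recursion}, block
inversion gives $C_{j-1}-C_j=G_jG_j'$. By induction, \eqref{recursion} produces
$C_j=M+V_{j+1}+\cdots+V_k>0$, and hence $\uU_k>0$. Conversely, every $\uU_k>0$
determines $G$ and $M=C_k$ analytically. This proves the first assertion.

The map $(G,M)\mapsto(G,U(0))$ has Jacobian one, and $(G,U(0))\mapsto\uU_k$ is
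block triangular. Since $\det D_j=\det C_j=\det\uU_j/\det\uU_{j-1}$,
\begin{equation}\label{jac1}
d\uU_k=\prod_{j=0}^{k-1}(\det D_j)^{m/2}\,dG\,dM=(\det\uU_{k-1})^{m/2}\,dG\,dM .
\end{equation}

The lower right block of $S(Y)$ of size $m(k-1)$ is the difference of the lower
right and upper left blocks of $Y$ of that size. It does not depend on $A$, and
it vanishes exactly when $Y$ is block Toeplitz. Thus $S$ maps the block Toeplitz
matrices into the matrices with zero lower right block, and the induced map of
quotient spaces does not depend on $A$. Use the first block row as coordinates
on both subspaces. The determinant of the restricted map is then a constant
multiple of $\Delta$, and the case $A=0$ shows that the constant is one.

Finally, $\uU_k$ and $(A,M)$ are linked by
\[
U(0)-A\uU_{k-1}A'-M=0,\qquad \xi_k'-A\uU_{k-1}=0 .
\]
Apart from $M$, the first $k$ of these $k+1$ blocks form the first block row of
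$S(\uU_{k-1})$. The variable $U(k)$ occurs only in the last block, with
coefficient one. So the derivative of the left sides with respect to $\uU_k$ has
determinant $\Delta$. The derivative with respect to $(A,M)$ has determinant
$\pm(\det\uU_{k-1})^m$. Therefore
$dA\,dM=\Delta(\det\uU_{k-1})^{-m}d\uU_k$. Combine this with \eqref{jac1} and
$\det\uU_{k-1}=\prod_{j<k}\det C_j$.
\end{proof}

The proof of Proposition~\ref{prop:key} requires three lemmas. Fix $N\geq1$ and
$\iota\in\{0,1\}$. Put $\iota_\tau=1$ for $\tau\leq0$ and $\iota_\tau=\iota$ for
$\tau>0$. Take as variables two $N\times(N+m)$ matrices $E,F$ and vectors
$s_\tau\in\R^{N+m}$, $|\tau|\leq m-1$. Let $E_1,F_1$ consist of the first $N$
columns of $E,F$, and let $Y$ be the $m\times(2m-1)$ matrix formed by the last
$m$ entries of the $s_\tau$. Define
\[
\det(zE_1-F_1)=\sum_{k=0}^Nf_kz^{N-k},\qquad
c_\tau=Es_\tau-\iota_\tau Fs_{\tau-1}\quad(2-m\leq\tau\leq m-1),
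\]
and the homogeneous polynomial
\[
\mcP=g(Y)\,\prod_{k=0}^Nf_k\,\prod_{\tau}\prod_{i=1}^Nc_{i\tau}.
\]

\begin{lemma}\label{lem:poly}
For $0<\theta<1$, the function $|\mcP|^{-\theta}$ is integrable on bounded sets.
Consequently the part of a fixed bounded set on which $|\mcP|\leq\delta$ has
measure $\lesssim\delta^\theta$.
\end{lemma}

\begin{proof}
We give weights to the variables so that $\mcP$ has a unique lightest monomial,
which is square-free. For $j\leq N$ put $j^*=j$ and $b_j=0$. For $j>N$ put
$j^*=j-N-m$ and $b_j=2Nj$. Thus $j^*$ runs through $1-m,\ldots,N$. With $\varkappa$ a
large constant, let
\begin{gather*}
\omega(E_{ij})=(j^*-i)^2,\qquad \omega(F_{ij})=(j+N-i)^2-b_j,\\
\omega(s_{j\tau})=-\varkappa|\tau|+
\begin{cases}2\tau j^*,&\tau\geq0,\\ 2(\tau-N)j+b_j,&\tau<0.\end{cases}
\end{gather*}

A monomial of $f_k$ takes from row $i$ the entry in column $J_i$ of
$[E_1,F_1]$, with exactly $k$ entries from $F_1$. Then $\sum_i(J_i-i)=kN$, and
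the weight is $\sum_i(J_i-i)^2$. The choice $J_i=i+k$ does occur and is the
unique minimizer. As $k$ varies, these monomials use each $E_{ij}$ with
$i\leq j\leq N$ once and each $F_{ij}$ with $j\leq i$ once.

The entry $Y_{r\tau}=s_{N+r,\tau}$ has weight $2r\tau$ plus a function of
$\tau$. By the rearrangement inequality, the lightest monomial of the minor on
columns $l-m,\ldots,l-1$ is $\prod_rY_{r,l-r}$. As $l$ runs through
$1,\ldots,m$, these monomials use each $Y_{r\tau}$ with $1\leq r+\tau\leq m$
once.

For $\tau\geq1$ and $\varkappa$ large, the lightest term of $c_{i\tau}$ is among
the $E_{ij}s_{j\tau}$. Their weights are $(j^*-i+\tau)^2$ plus a quantity free
of $j$, so it has $j^*=i-\tau$. Here $j^*<i$, and if $j=N+r$ then
$r+\tau=m+i>m$. For $\tau\leq0$ put $\sigma=\tau-1$. The lightest term is now
among the $F_{ij}s_{j\sigma}$. Their weights are $(j-i+\sigma)^2$ plus a
quantity free of $j$, so it has $j=i-\sigma$. Here $j>i$, and if $j=N+r$ then
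$r+\sigma=i-N\leq0$. In both cases each of the two variables determines
$(i,\tau)$, and neither was used by the $f_k$ or by $g$. So the lightest
monomial $\mcP_0$ of $\mcP$ is unique and square-free.

Multiply each variable by $\varepsilon$ raised to its weight, and divide $\mcP$
by $\varepsilon^{\omega(\mcP_0)}$. The resulting polynomials $\mcP_\varepsilon$
tend to $\pm\mcP_0$ as $\varepsilon\to0$. For a holomorphic function $f$, let
$c_0(f)$ be the supremum of those $\theta$ for which $|f|^{-2\theta}$ is
integrable on a complex neighborhood of the origin. By
\cite[Theorem 0.2(3)]{dk}, $c_0$ is lower semicontinuous under locally uniform
convergence. Now $c_0(\mcP_0)=1$, and $c_0(\mcP_\varepsilon)=c_0(\mcP)$ by a
linear change of variables. Hence $c_0(\mcP)\geq1$. By homogeneity,
$|\mcP|^{-2\theta}$ is integrable on all bounded complex sets for $\theta<1$.

The passage to real variables is standard; see \cite{saito}. Take a resolution
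of singularities of $\mcP$ defined over $\R$ \cite{hironaka}. Near each of its
real points, $\mcP$ and the Jacobian are units times $\prod u_i^{k_i}$ and
$\prod u_i^{l_i}$, and the same formulas hold in a complex neighborhood. Complex
integrability forces $\theta k_i<l_i+1$ for all $i$. These inequalities give
real integrability of $|\mcP|^{-\theta}$, the resolution being proper. The last
assertion is Markov's inequality.
\end{proof}

Consider next the state space models
\[
\zeta_{t+1}=\sA\zeta_t+\sB Z_t,\qquad X_t=\sC\zeta_t+Z_t,\qquad
Z_t\sim N(0,1_m),\quad\zeta_t\in\R^N .
\]
Let $\mathcal W$ be the set of $(\sA,\sB,\sC)$ such that $\sA$ and $\sA-\sB\sC$
are stable and the state variance $\Pi=\sA\Pi\sA'+\sB\sB'$ satisfies
$1_N\leq\Pi\leq2\cdot1_N$.

\begin{lemma}\label{lem:ss}
If $1-1/m<\beta<1$, then $\int_{\mathcal W}h_\iota\,d\sA\,d\sB\,d\sC<\infty$.
\end{lemma}

\begin{proof}
On $\mathcal W$ we have $\|\sA\|,\|\sB\|\leq2$, but $\sC$ is unbounded. Index
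time by $|\tau|\leq m-1$ and use the recursion
\begin{equation}\label{state}
\zeta_\tau=\iota_\tau(\sA\zeta_{\tau-1}+\sB Z_{\tau-1}),\qquad
X_\tau=\sC\zeta_\tau+Z_\tau ,
\end{equation}
started from $\zeta_{1-m}\sim N(0,\Pi)$. For either value of $\iota$ we have
$h_\iota=\E|g(X)|^{-\beta}$. The matrix $X$ is linear in
$\eta=(\zeta_{1-m},Z_{1-m},\ldots,Z_{m-1})$, whose density is at most
$e^{-|\eta|^2/4}$. Moreover $|g(X)|^{-\beta}$ is homogeneous in $\eta$ of degree
$-\beta m^2>-\dim\eta$. Polar coordinates give
$h_\iota\lesssim\int_{|\eta|\leq1}|g(X)|^{-\beta}d\eta$.

\emph{Step 1: replacing $\sC$ by a bounded variable.} Let $\Omega$ be a square
matrix of size $N+m$ with first $N$ rows $\Omega_1$ and last $m$ rows
$\sD[\sC,1_m]$, where $\sD$ is invertible. Then
\[
|\det\sD|^{-N-m}\,d\Omega=d\sC\;d\Omega_1\;|\det\sD|^{-m}d\sD ,
\]
and the last factor is Haar measure. For each $\sC$ there is an orthogonal
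matrix of this form, with blocks $\Omega_1^0$ and
$\sD^0=(1_m+\sC\sC')^{-1/2}$. The pairs $(\Omega_1,\sD)$ with
$\|\Omega_1-\Omega_1^0\|\leq\frac14$ and
$\|\sD(\sD^0)^{-1}-1_m\|\leq\frac14$ have positive measure, independent of
$\sC$, and they satisfy $\|\Omega\|,\|\Omega^{-1}\|\leq2$. Put
\[
s_\tau=\Omega\binom{\zeta_\tau}{Z_\tau},\qquad
E=[1_N,0]\,\Omega^{-1},\qquad F=[\sA,\sB]\,\Omega^{-1}.
\]
Then $Y=\sD X$ and $g(Y)=(\det\sD)^mg(X)$. It therefore suffices to prove that
\begin{equation}\label{target}
\int_{\mathcal K}|\det\sD|^{-t}\,|g(Y)|^{-\beta}\,d\Omega\,d\sA\,d\sB\,d\eta
<\infty,\qquad t=N+m-m\beta<N+1,
\end{equation}
where $\mathcal K$ is the bounded set on which
$\|\Omega^{\pm1}\|,\|\sA\|,\|\sB\|\leq2$, $|\eta|\leq1$, $\sD$ is invertible and
$\sA-\sB\sC$ is stable.

\emph{Step 2: using invertibility.} The first $N$ columns of $\Omega^{-1}$ are
annihilated by $[\sC,1_m]$, so $F_1=(\sA-\sB\sC)E_1$. Also
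$\det E_1=\det\sD/\det\Omega$, by the formula for minors of an inverse. Hence
\[
\det(zE_1-F_1)=\frac{\det\sD}{\det\Omega}\,\det(z-\sA+\sB\sC).
\]
The characteristic polynomial of a stable matrix has bounded coefficients. Thus
$|f_k|\lesssim|\det\sD|$ on $\mathcal K$ for all $k=0,\ldots,N$.

\emph{Step 3: a sublevel estimate.} For bounded $\delta_1,\delta_2>0$, let
$\mu(\delta_1,\delta_2)$ be the measure of the part of $\mathcal K$ on which
$|\det\sD|\leq\delta_1$ and $|g(Y)|\leq\delta_2$. At a point of this set, add a
vector $\epsilon_\tau\in\R^N$ with $|\epsilon_\tau|\leq\delta_2$ to the right
side of each state equation in \eqref{state}. This introduces $\ell=N(2m-2)$ new
variables. It leaves $E$ and $F$ unchanged, moves $Y$ by $O(\delta_2)$, and
gives $c_\tau=\epsilon_\tau$. After the perturbation, therefore,
$|\mcP|\lesssim\delta_1^{N+1}\delta_2^{1+\ell}$.

The map $(\Omega,\sA,\sB,\eta,\epsilon)\mapsto(\Omega^{-1},F,(s_\tau))$ is
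injective and block triangular. Its image is bounded, and its Jacobian is a
power of $|\det\Omega|$, hence bounded below. Lemma~\ref{lem:poly} gives
\[
\delta_2^{\ell}\,\mu(\delta_1,\delta_2)\lesssim
(\delta_1^{N+1}\delta_2^{1+\ell})^\theta .
\]
Choose $\theta<1$ with $\theta(N+1)>t$ and $\theta-(1-\theta)\ell>\beta$.
Summing over dyadic values of $\delta_1$ and $\delta_2$ proves \eqref{target}.
\end{proof}

For monic $m\times m$ polynomials $P$ and $R$, let $\Res(P,R)$ be the product of
all differences between a root of $P$ and a root of $R$, counted with
multiplicity.

\begin{lemma}\label{lem:prod}
Let $P,R$ be monic of degrees $k,r$. The linear map
$(\sU,\sV)\mapsto\sU R+P\sV$, from matrix polynomials with $\deg\sU<k$ and
$\deg\sV<r$ to those of degree less than $k+r$, has determinant $\pm\Res(P,R)$.
If $P$ and $R$ range over open sets, and all roots arising in the first set are
at distance at least $\varepsilon>0$ from all those arising in the second, then
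$(P,R)\mapsto PR$ is injective and its Jacobian is bounded away from zero.
\end{lemma}

\begin{proof}
The top $r$ coefficients of $P\sV$ are a unit triangular function of $\sV$. So,
up to sign, the determinant is that of $\sU\mapsto\sU R$ modulo right multiples
of $P$. On $\R[z]^m/P\,\R[z]^m$, multiplication by $z$ is a matrix $A_P$ with
characteristic polynomial $\det P$. Regarding $\sU$ as an $mk\times m$ matrix
and writing $R=\sum R_jz^j$, the map becomes $\sU\mapsto\sum_jA_P^j\sU R_j$.
Triangularizing $A_P$ shows that its determinant is the product of
$\det R(\lambda)$ over the roots $\lambda$ of $P$, as claimed.

This linear map is the derivative of $(P,R)\mapsto PR$. If $P_1R_1=P_2R_2$, then
$P_2^{-1}P_1=R_2R_1^{-1}$ has no poles and tends to $1_m$ at infinity, so it
equals $1_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Up to a constant, the spectral density is $KK^*$ on the unit circle, where
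$K=\tilde\Phi^{-1}\tilde\Theta$. Choose $m(p+q)+1$ disjoint closed discs inside
the open unit disc, with real centers and a common radius $2\varepsilon$. Every
$(\Phi,\Theta)\in\Co$ leaves one of them free of roots of $\tilde\Phi$ and
$\tilde\Theta$. So it suffices to integrate over the open set
$\mathcal O\subset\Co$ on which a given disc, with center $z_0$, is free of
roots. Put $r=|p-q|$. Let $R$ range over a bounded open neighborhood
$\mathcal R$ of $(z-z_0)^r1_m$ among the monic polynomials of degree $r$, so
small that all roots lie within $\varepsilon$ of $z_0$. Factors and blocks of
degree zero are to be omitted below. On the unit circle $R$ and $R^{-1}$ are
uniformly bounded. By comparison, replacing $K$ by $KR^{\pm1}$ changes $h_\iota$
by at most a bounded factor.

If $p>q$, apply Lemma~\ref{lem:prod} to
$(\tilde\Theta,R)\mapsto\tilde\Theta R$. It bounds the integral over
$\mathcal O$ by a multiple of the integral for orders $(p,p)$. We may thus
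assume that $q\geq p$, and we put $N=mq$.

By Lemma~\ref{lem:prod} there are unique $\sU,\sV$ with
$\tilde\Theta=\tilde\Phi R+\sU R+\tilde\Phi\sV$, $\deg\sU<p$ and $\deg\sV<r$.
Writing $\rho=|\Res(\tilde\Phi,R)|\gtrsim1$, we have
$d\Theta=\rho\,d\sU\,d\sV$ for fixed $\Phi$ and $R$, and
\[
KR^{-1}=1_m+\tilde\Phi^{-1}\sU+\sV R^{-1}.
\]
Write $\sV R^{-1}=\sC_2(z-\sA_2)^{-1}\sB_2$ in companion form. That is, $\sA_2$
is multiplication by $z$ on $\R[z]^m/R\,\R[z]^m$ in the monomial basis,
$\sB_2=(1_m,0,\ldots,0)'$, and $\sC_2$ lists the first $r$ Laurent coefficients
of $\sV R^{-1}$ at infinity, a unit triangular function of $\sV$. Write
$\tilde\Phi^{-1}\sU=\sC_1(z-\sA_1)^{-1}\sB_1$ in the transposed form. For
invertible $T$ put
\begin{equation}\label{realize}
\sA=T\diag(\sA_1,\sA_2)T^{-1},\qquad \sB=T\binom{\sB_1}{\sB_2},\qquad
\sC=[\sC_1,\sC_2]\,T^{-1}.
\end{equation}
This model has transfer function $KR^{-1}$. The matrix $\sA$ is stable, and so
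is $\sA-\sB\sC$, whose characteristic polynomial is
$\det(z-\sA)\det(KR^{-1})=\det\tilde\Theta$.

The map $(T,\Phi,\sU,R,\sV)\mapsto(\sA,\sB,\sC)$ is injective. Indeed, let
$\mathsf P$ be the spectral projection of $\sA$ for the chosen disc. The last
$mr$ columns of $T$ are $\mathsf P[\sB,\sA\sB,\ldots,\sA^{r-1}\sB]$. The first
$mp$ rows of $T^{-1}$ are the blocks $\sC\sA^j(1_N-\mathsf P)$, $j<p$. Together
with $\mathsf P$ these determine $T$, and hence the other variables.

We compute the Jacobian at $T=1_N$. Let $\dot T$ be a variation of $T$, with
blocks $\dot T_{ij}$. The off-diagonal blocks of the variation of $\sA$ are
$\dot T_{12}\sA_2-\sA_1\dot T_{12}$ and $\dot T_{21}\sA_1-\sA_2\dot T_{21}$.
They involve no other variable, and each has determinant $\pm\rho$. It remains
to treat the two diagonal blocks with $\dot T_{12}=\dot T_{21}=0$. Let
$t_1,\ldots,t_r$ be the block columns of $\dot T_{22}$. The variation of $\sB_2$
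is $t_1$. That of block column $j<r$ of $\sA_2$ is $t_{j+1}-\sA_2t_j$. That of
the last block column is, up to sign, the variation of $R$ plus a function of
the $t_j$. That of $\sC_2$ is unit triangular in the variation of $\sV$, plus a
function of the preceding variables. So this block contributes $\pm1$, and by
transposition so does the other. Changes of state basis preserve
$d\sA\,d\sB\,d\sC$. Hence, for all $T$,
\[
d\sA\,d\sB\,d\sC=\rho\;d\Phi\,d\Theta\,dR\;|\det T|^{-N}dT .
\]

The pair $(\sA_2,\sB_2)$ is controllable. So is $(\sA_1,\sB_1)$ for almost all
$(\Phi,\sU)$, since $\sA_1$ generically has simple eigenvalues and $\sB_1$ is
arbitrary. The two spectra are disjoint, so the state variance $\Pi_0$ at
$T=1_N$ is almost always positive definite. The triple \eqref{realize} lies in
$\mathcal W$ when $1_N\leq T\Pi_0T'\leq2\cdot1_N$. These $T$ have positive Haar
measure, independent of $\Pi_0$. Consequently
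\[
\int_{\mathcal O}h_\iota\,d\Phi\,d\Theta\lesssim
\int_{\mathcal W}h_\iota\,d\sA\,d\sB\,d\sC ,
\]
which is finite by Lemma~\ref{lem:ss}.
\end{proof}

We record two consequences. By the Cauchy--Binet formula, each maximal minor of
$Y$ is at most $\det(YY')^{1/2}$ in absolute value. Taking $\iota=1$ and
$2s=m\beta$ gives
\begin{equation}\label{cons1}
\int_\Co\E\det(XX')^{-s}\,d\Phi\,d\Theta<\infty,\qquad
n=2m-1,\quad \frac{m-1}2<s<\frac m2 .
\end{equation}
Taking $\iota=0$ and restricting to the event $\sum W_iW_i'\leq1_m$ gives
\begin{equation}\label{cons0}
\int_\Co\E\bigl\{|\det X|^{-\beta}\det(1_m+XX')^{-m}\bigr\}\,d\Phi\,d\Theta
<\infty,\qquad n=m,\quad 1-\frac1m<\beta<1 .
\end{equation}
In both, $X=(X_1,\ldots,X_n)$ comes from the model $(\Phi,\Theta,1_m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The new process is $L$ times the process $(\Phi^\circ,\Theta^\circ,1_m)$, so
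its variance is $L\Gamma^\circ L'=\Gamma$. The map is inverted analytically by
taking $L=\chol(\Sigma)$ and using Proposition~\ref{prop:jac}. Conjugation
preserves volume, so
$d\Phi\,d\Theta\,d\Sigma=\mathcal J_p\mathcal J_q\,dG\,d\Sigma$.

Fix $G$ and put $L^\circ=\chol(\Gamma^\circ)$. We have
$d\Sigma=2^m\prod_iL_{ii}^{m+1-i}dL$, and the same formula holds for $\Gamma$,
whose Cholesky factor is $LL^\circ$. The map $L\mapsto LL^\circ$ has Jacobian
$\prod_i(L^\circ_{ii})^{m+1-i}$. Hence
\[
d\Gamma=\prod_i(L_{ii}^\circ)^{2(m+1-i)}\,d\Sigma
=\prod_i\det\Gamma^\circ_{[i]}\;d\Sigma .
\]
Since $\det\Sigma=\det\Gamma/\det\Gamma^\circ$, the formula follows.

(b) Let $a>-1$ and $s=a+(m+1)/2$. Integrate $e^{-\tr\Gamma(0)}(\det\Sigma)^a$
over $\Par$, once using (a) and once using standardization and \eqref{gamma}.
After cancelling $\gamma_a$ we obtain
\[
\int w_a\,dG=\int_\Co(\det\Gamma^\circ)^{-s}\,d\Phi^\circ\,d\Theta^\circ .
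\]
The function $\det(\cdot)^{-s}$ is convex on $\Spp$, and
$\E XX'=n\Gamma^\circ$. By Jensen's inequality and \eqref{cons1}, the integral
is finite for $(m-1)/2<s<m/2$. Since $\Gamma^\circ\geq1_m$, it is finite for all
larger $s$ as well.

Let $a\leq-1$. Take one of $\Phi_1,\Theta_1$ equal to $e_1e_2'$, where the $e_i$
are the coordinate vectors, take all other coefficients zero, and take
$\Sigma=1_m-e_1e_1'$. At this boundary point of $\Par$ we have $\Gamma(0)=1_m$.
So $\Gamma(0)$ stays in a compact subset of $\Spp$ on a neighborhood of the
point, while $(\det\Sigma)^a$ has infinite integral there. By (a), $w_a$ is not
integrable.

(c) The theorem of Greene and Shiohama \cite{gs} includes the following
statement: two smooth volume forms with the same finite total mass, on a
connected non-compact oriented manifold without boundary, are related by a
diffeomorphism. For $a>-1$, apply it to $w_a\,dG$ and a multiple of Lebesgue
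measure on the cube, after identifying the cube with $\R^\nu$, and compose with
the map in (a). The case $a=0$ gives a constant Jacobian. Conversely, if such a
diffeomorphism exists, the models with $\Gamma(0)$ in a compact set have finite
mass. Then $w_a$ is integrable by (a), and $a>-1$ by (b).
\end{proof}

Let $\mcM_{n,a}(x)$ denote the integral of the likelihood against \eqref{prior}.

\begin{proof}[Proof of Theorem~\ref{thm:post}, cases \textup{(i)},
\textup{(iii)} and \textup{(iv)}]
\emph{Sufficiency.} For fixed $\Lambda$, let $I_n$ be the set of $a$ for which
$\mcM_{n,a}$ is finite almost everywhere. It is an interval, since
$(\det\Sigma)^a$ is convex in $a$. We have
\begin{equation}\label{tonelli}
\int\mcM_{n+1,a}(x,x_{n+1})\,dx_{n+1}=\mcM_{n,a}(x),
\end{equation}
so $I_n\subset I_{n+1}$. The conditional variance of $X_{n+1}$ given the sample
is at least $\Sigma$, so $\mcM_{n+1,a+1/2}(x,x_{n+1})\leq\mcM_{n,a}(x)$ and
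$I_n+\frac12\subset I_{n+1}$. By induction it suffices to show that $I_{2m-1}$
contains $(-1,-\frac12)$ when $\Lambda=0$, and that $I_m$ contains
$(-\infty,-m/2)$ when $\Lambda>0$.

Let $\Lambda=0$, $n=2m-1$ and $-1<a<-\frac12$. By standardization and
\eqref{gamma},
\[
\int\mcM_{n,a}(x)\,e^{-\tr xx'}dx
=\gamma_a\int_\Co\E\det(XX')^{-a-(m+1)/2}\,d\Phi\,d\Theta ,
\]
which is finite by \eqref{cons1}.

Let $\Lambda>0$, $n=m$ and $a<-m/2$. The prior is bounded by a multiple of the
prior with any larger $a$ and with $\Lambda/2$ in place of $\Lambda$. So we may
assume that $\beta=2a+m+1$ lies in $(1-1/m,1)$. For $x=\Sigma^{1/2}X$,
\[
\det(1_m+XX')=\frac{\det(\Sigma+xx')}{\det\Sigma}
\leq\det(1_m+\Sigma^{-1})\det(1_m+xx').
\]
It follows that
$e^{-\tr(\Lambda\Sigma^{-1})/2}e^{-\tr xx'}\lesssim\det(1_m+XX')^{-m}$. Using
\eqref{gamma} with exponent $a+m$, we obtain
\[
\int\mcM_{m,a}(x)\,|\det x|^{2m}e^{-2\tr xx'}dx\lesssim
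\int_\Co\E\bigl\{|\det X|^{-\beta}\det(1_m+XX')^{-m}\bigr\}\,d\Phi\,d\Theta ,
\]
which is finite by \eqref{cons0}. In case (iv) we may take $\Sigma=1_m$. Then
\eqref{cons0} directly gives propriety almost everywhere for $n=m$, and the
analogue of \eqref{tonelli} extends it to $n>m$.

\emph{Necessity of $n>2m+2a$.} For coefficients near zero, the spectral density
is comparable to $1_m$ in the standardized model. So \eqref{compare} gives
\[
\int_\Co\mcL\,d\Phi\,d\Theta\gtrsim(\det\Sigma)^{-n/2}e^{-c\tr(\Sigma^{-1}xx')}
\]
for some $c>0$. Put $P=\Sigma^{-1}$, so that $d\Sigma=(\det P)^{-m-1}dP$. Then
\[
\mcM_{n,a}(x)\gtrsim\int_{0<P<1_m}(\det P)^{n/2-a-m-1}\,dP ,
\]
which is infinite when $n\leq2m+2a$.

\emph{Necessity of $n\geq m$.} Let $n\leq m-1$. We claim that
$\int_\Co\mcL\,d\Phi\,d\Theta=\infty$ for every $x$ and $\Sigma$. We may take
$\Sigma=1_m$. With $\mathcal O$ and $\mathcal R$ as in the proof of
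Proposition~\ref{prop:key}, but with $r=1$, we can replace $\tilde\Theta$ by
$\tilde\Theta R$ or, when $q=0$, replace $\tilde\Phi$ by $R\tilde\Phi$. By
Lemma~\ref{lem:prod} and \eqref{compare}, the claim passes from $(p,q)$ to
$(p,q+1)$ and from $(p,0)$ to $(p+1,0)$. It remains to treat the orders $(1,0)$
and $(0,1)$.

Use the chart \eqref{chart} for the single coefficient matrix. By
\eqref{compare}, $\mcL(x)$ is at least a constant times the likelihood of a
fixed multiple $y$ of $T_v^{-1}x$ under the block triangular model with unit
innovation variance. We show that the integral over $w$ diverges for a set of
$(v,\lambda,J)$ of positive measure. Let a bar denote the last $m-1$ entries of
a vector. In the triangular model the first component has variance
$O(1+|w|^2)$, and the others have bounded variance.

For the VAR(1), $\Gamma(0)\geq1_m$, and $\det\Gamma(0)\lesssim1+|w|^2$ by
Hadamard's inequality. So the likelihood is $\gtrsim(1+|w|)^{-1}$ on the set
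where $|w'\bar y_t|\leq1$ for all $t<n$. These are at most $m-2$ constraints on
$w\in\R^{m-1}$. The set therefore contains a cylinder around a line, and the
integral diverges.

For the VMA(1), $\det\Gamma_{n-1}\lesssim(1+|w|)^{2n}$. Restrict $(J,w/|w|)$ to
a compact set with non-empty interior on which the vectors $w'J^t$,
$0\leq t\leq m-2$, are independent. Solve $\bar z_t+J\bar z_{t-1}=\bar y_t$,
choosing $\bar z_0$ so that $w'\bar z_t=0$ for $t=0,\ldots,n-1$. This can be
done with $\bar z_0$ bounded. The equations for the first component then no
longer involve $w$, so $y$ is generated by bounded innovations
$z_0,\ldots,z_n$. Since $\mcQ(y)$ is the minimum of $\sum|z_t|^2$ over all such
sequences, it is bounded. Thus the likelihood is $\gtrsim(1+|w|)^{-n}$ on an
open cone in $\R^{m-1}$, and the integral diverges.
\end{proof}

The remaining assertions depend on the polynomial
\[
\Xi(z)=\adj\Theta(z)\,\Phi(z).
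\]
It has degree at most $d$, satisfies $\Xi(0)=1_m$, and gives
$\Xi(B)X_t=\det\Theta(B)\,Z_t$. We identify a polynomial of degree at most $d$
with the block row of its coefficients. The columns of $\Xi H(x)$ are then the
vectors $\Xi(B)x_t$, $t>d$.

\begin{lemma}\label{lem:onto}
Almost every real $1\times m$ polynomial of degree at most $d$ equals
$u'\Xi(z)$ for some $u\in\R^m$ and $(\Phi,\Theta)\in\Co$.
\end{lemma}

\begin{proof}
Reversing the coefficients, we must write a generic row $\alpha(z)$ of degree
$d$ as $u'\adj\tilde\Theta\,\tilde\Phi$. Let $\mathcal B$ be the set of rows
$b(z)$ of degree exactly $(m-1)q$ for which $\psi\mapsto b\psi$ is a bijection
from columns of degree less than $q$ onto scalar polynomials of degree less than
$mq$. This set is Zariski open. It is non-empty, as the row
$(1,z^q,\ldots,z^{(m-1)q})$ shows.

Let $b\in\mathcal B$ have leading coefficient $u'$. We claim that
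$b=u'\adj\tilde\Theta$ for some $\tilde\Theta\in\St^m_q$. This is trivial for
$q=0$. For $q\geq1$, the definition of $\mathcal B$ provides a monic
$\tilde\Theta$ of degree $q$ with $b\tilde\Theta=z^{mq}u'$, and a column $\psi$
with $b\psi=1$. Then $b\det\tilde\Theta=z^{mq}u'\adj\tilde\Theta$. Multiplying
by $\psi$ shows that $z^{mq}$ divides $\det\tilde\Theta$. So
$\det\tilde\Theta=z^{mq}$, and the claim follows.

It remains to write $\alpha=b\tilde\Phi$ with $b\in\mathcal B$, and we may
assume $p\geq1$. Fix distinct $\lambda_1,\ldots,\lambda_{mp}\in(-1,1)$. For
skew-symmetric matrices $S_i$ put $v_i=S_i\alpha(\lambda_i)'$, so that
$\alpha(\lambda_i)v_i=0$. Suppose that the $mp$ vectors
$(v_i',\lambda_iv_i',\ldots,\lambda_i^{p-1}v_i')'$ are independent. Then there
is a unique monic $\tilde\Phi$ of degree $p$ with
$\tilde\Phi(\lambda_i)v_i=0$ for all $i$. Its roots are the $\lambda_i$, so it
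is Schur-stable. The remainder of $\alpha$ on right division by $\tilde\Phi$ has
degree less than $p$ and satisfies the same equations, so it vanishes. Thus
$\alpha=b\tilde\Phi$, with $b$ a rational function of $(\alpha,(S_i))$.

Independence, together with $b\in\mathcal B$, is a Zariski open condition on
$(\alpha,(S_i))$. It suffices to exhibit one point where it holds. Take
$\tilde\Phi$ diagonal, with $p$ of the $\lambda_i$ as roots of each entry, and
let the $v_i$ be the corresponding coordinate vectors. Since $m\geq2$, we have
$\tilde\Phi(\lambda_i)\neq0$. So for generic $b\in\mathcal B$ the row
$\alpha=b\tilde\Phi$ is non-zero at every $\lambda_i$. As $v_i$ is orthogonal to
$\alpha(\lambda_i)'$, it equals $S_i\alpha(\lambda_i)'$ for some skew-symmetric
$S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ml} and of
Theorem~\ref{thm:post}\textup{(ii)}]
\emph{Samples of full rank.} Let $\|\cdot\|_F$ be the Frobenius norm. Since
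$|\det\Theta|\leq2^{mq}$ on the unit circle, the stacked vectors
$\Sigma^{-1/2}\Xi(B)X_t$, $d<t\leq n$, have covariance at most $4^{mq}$ times
the identity. If $H(x)$ has full row rank, it follows that
\[
\mcQ(x)\geq4^{-mq}\|\Sigma^{-1/2}\Xi H(x)\|_F^2
\geq c\,\|\Sigma^{-1/2}\Xi\|_F^2\geq c\tr\Sigma^{-1},
\]
where $c>0$ depends on $x$ but not on the parameters.

In the other direction, any sample $y$ is generated by the innovations obtained
by applying the filter $\Xi(B)/\det\Theta(B)$ to $y$ with zero initial values.
The first $n$ Taylor coefficients of $1/\det\Theta$ are bounded on $\Co$. Hence
$\mcQ(y)\lesssim\|\Sigma^{-1/2}\Xi\|_F^2\|y\|_F^2$. For all $y$ in a small ball
about the origin, and all parameters, we conclude that
\[
\mcL(x)\leq\mcL(y)\,e^{-c\tr\Sigma^{-1}/4}.
\]
As $\mcL(y)\leq(\det\Sigma)^{-n/2}$, the likelihood of $x$ is bounded. Full row
rank forces $n\geq n_*>2m$. So if $n>2m+2a$, we can choose $a'$ with
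$\max(a,-1)<a'<n/2-m$. Since $(\det\Sigma)^{a-a'}e^{-c\tr\Sigma^{-1}/4}$ is
bounded, $\mcM_{n,a}(x)$ is at most a constant times $\mcM_{n,a'}(y)$, the
latter taken with $\Lambda=0$. By case (i) this is finite for almost every $y$
in the ball. This proves Theorem~\ref{thm:ml}(a).

For $n=n_*$, take $x_{i(d+1)}=e_i$ for $i=1,\ldots,m$ and all other $x_t$ zero.
Then $H(x)$ is a permutation matrix. So the rank condition holds almost
everywhere when $n\geq n_*$. This gives the first half of
Theorem~\ref{thm:ml}(b) and sufficiency in case (ii).

\emph{Samples of length $n=n_*-1$.} Put $\ell=n-d=m(d+1)-1$. Let $\mathcal A$ be
the $\ell$-dimensional affine space of rows $\alpha(z)$ of degree at most $d$
with $\alpha(0)e_1=1$. Deleting the first observation from the preceding example
shows that $H(x)$, with its first row removed, is invertible for almost every
$x$. There is then a unique $\alpha_x\in\mathcal A$ with $\alpha_xH(x)=0$.
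Differentiating gives $\dot\alpha H(x)=-\alpha_xH(\dot x)$. The map
$\dot x\mapsto\alpha_xH(\dot x)$ is onto $\R^\ell$, because $\alpha_x(0)\neq0$.
So $x\mapsto\alpha_x$ is a submersion, and preimages of null sets are null.

Write $u=(1,\bar u')'$ and
\[
\Sigma=\varepsilon\,e_1e_1'+\Sigma_0,\qquad
\Sigma_0=[-\bar u,1_{m-1}]'\,\bar\Sigma\,[-\bar u,1_{m-1}],
\]
where $\varepsilon>0$ and $\bar\Sigma>0$. The kernel of $\Sigma_0$ is spanned by
$u$, and
$(\det\Sigma)^ad\Sigma=\varepsilon^a(\det\bar\Sigma)^{a+1}
d\varepsilon\,d\bar u\,d\bar\Sigma$. Let
$\vartheta=(\Phi,\Theta,\bar u,\bar\Sigma)$ and
$\alpha(\vartheta)=u'\Xi\in\mathcal A$. By Lemma~\ref{lem:onto}, whose statement
is invariant under scaling, and by Sard's theorem, almost every point of
$\mathcal A$ is an attained regular value of this map. Almost every point also
has degree exactly $d$ and entries with no common zero. Fix $x$ such that
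$\alpha_x$ has all these properties, as is the case for almost every $x$, and
choose $\vartheta_0$ with $\alpha(\vartheta_0)=\alpha_x$.

Let $\vartheta$ range over a small compact neighborhood of $\vartheta_0$, and
write $\Gamma_{n-1}=\Gamma^{(0)}+\varepsilon\Gamma^{(1)}$ according to the two
terms of $\Sigma$. The kernel of $\Gamma^{(0)}$ consists of the rows $\chi(z)$
of degree less than $n$ with $\chi\Phi^{-1}\Theta\Sigma_0=0$. Such a row is a
rational multiple of $\alpha(\vartheta)$. Since the entries of
$\alpha(\vartheta)$ have no common zero, the multiplier is a polynomial, and its
degree is less than $\ell$. So the kernel has constant dimension $\ell$ and is
spanned by the components of the linear map $y\mapsto\alpha(\vartheta)H(y)$.
Also $\Gamma^{(0)}+\Gamma^{(1)}>0$, so for $\varepsilon\leq1$ the matrix
$\Gamma_{n-1}$ is comparable to $\Gamma^{(0)}+\varepsilon1_{mn}$. Hence
\[
\det\Gamma_{n-1}\lesssim\varepsilon^\ell,\qquad
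\mcQ(x)\lesssim1+|\alpha(\vartheta)H(x)|^2/\varepsilon .
\]
The map $\vartheta\mapsto\alpha(\vartheta)H(x)\in\R^\ell$ vanishes at
$\vartheta_0$ and is a submersion there. The set on which its norm is at most
$\varepsilon^{1/2}$ therefore has measure $\gtrsim\varepsilon^{\ell/2}$, and on
that set $\mcL\gtrsim\varepsilon^{-\ell/2}$. For $a\leq-1$ and $\Lambda=0$ we
get
\[
\mcM_{n,a}(x)\gtrsim\int_0^1\varepsilon^a\,d\varepsilon=\infty .
\]
By \eqref{tonelli} the same holds almost everywhere for every smaller $n$. This
completes case (ii).

\emph{Unbounded likelihood.} Let $d<n<n_*$. Almost every sample of length $n$ is
the initial part of a sample of length $n_*-1$ of the kind just considered. It
then lies in the support of the singular model with parameters $\vartheta_0$ and
$\varepsilon=0$. As $\varepsilon\to0$ with $\vartheta=\vartheta_0$, the form
$\mcQ(x)$ stays bounded, while $\det\Gamma_{n-1}\to0$ because $n>d$. So the
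likelihood is unbounded.

If $n\leq d$, choose $p'\leq p$ and $q'\leq q$ so that $d'=p'+(m-1)q'$ is as
large as possible subject to $d'<n$. Raising either order by one adds at most
$m-1$ to $d'$, so $d'<n\leq d'+m-1<(m+1)d'+m$. If $d'\geq1$, the previous case
applies to the VARMA$(p',q')$ submodel. If $d'=0$, then $n<m$, and the white
noise likelihood is already unbounded.
\end{proof}

\end{document}
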